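\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\title{Nonexistence of the $\mathcal C$ Operator in Cutoff
$\mathcal{PT}$-Symmetric Quantum Electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is proved that $\mathcal{PT}$-symmetric quantum electrodynamics, in a
periodic box and with a momentum cutoff, has no $\mathcal C$ operator at any
nonzero charge. Both the axial and the vector theory have infinitely many
complex energies, with imaginary parts growing as the square root of the
energy. For massless or light fermions at weak coupling, complex levels are
found explicitly, and their leading terms do not depend on the cutoff.
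\end{abstract}

\section{Introduction}

Two non-Hermitian forms of electrodynamics have been proposed in the hope that
$\mathcal{PT}$ symmetry would keep their spectra real. In the first
\cite{bm99}, a massless Majorana field couples to the photon through
\begin{equation}
j_5^\mu=\frac e2\,\psi\gamma^0\gamma^\mu\gamma^5\psi,\qquad(\gamma^5)^2=-1.
\label{axial}
\end{equation}
This theory is anomalous, which led to a second one \cite{m04}, with a Dirac
field of any mass and the interaction
\begin{equation}
\mathcal L_{\rm int}=\ii e\,\bar\psi\gamma^\mu\psi A_\mu.
\label{vector}
\end{equation}
In either case a probability interpretation rests on the $\mathcal C$ operator
of Bender, Brody, and Jones \cite{bbj}. In 2003 Milton \cite{m03} argued from
the field content of (\ref{axial}) that this operator is unrelated to charge
conjugation, and left open whether fermions can be treated consistently.

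Later work pointed in both directions. The $\mathcal C$ operator of
(\ref{vector}) was constructed to first order in $e$, and this was taken as
evidence of unitarity \cite{bcms}. However, the two-dimensional massless model
violates unitarity \cite{m07}, and in four dimensions the one-loop spectral
density of the photon is negative \cite{m13}. The latter fact does not exclude
a $\mathcal C$ operator: as noted in Ref.~\cite{m13}, the same sign occurs for
the $\ii x^3$ oscillator, whose spectrum is real. Novikov \cite{nov} found that
the perturbative metric of such field theories generically leads to acausal
scattering. To my knowledge, it has not been decided whether the
four-dimensional Hamiltonians admit a positive metric at all.

Here this question is answered for the regulated theories. Theorem~\ref{t1}
shows, without assuming that $e$ is small, that complex energies occur for
every charge, mass, box, and momentum cutoff, and gives their exact rate of
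growth near the light cone. So neither charge conjugation nor any other
operator can serve as $\mathcal C$. Theorem~\ref{t2} exhibits complex levels
that are insensitive to the cutoff. For example, both massless theories have
the energies
\begin{equation}
E=\frac{2\pi}L\pm\frac{\ii e}{\sqrt{2\pi}\,L}+o(e)
\label{one}
\end{equation}
in a periodic box of side $L$.

The closest precedents come from quantum mechanics. With imaginary coupling,
the Jaynes--Cummings model has complex levels at large photon number, as its
$2\times2$ blocks show \cite{ghosh,dgm}, and such levels have been found
numerically in the Rabi model \cite{lwdc}. Complex pairs arising from a
degenerate level were studied by Caliceti, Graffi, and Sj\"ostrand \cite{cgs},
and Theorem~\ref{t2} uses that mechanism.

\section{Unitarity}

The purpose of $\mathcal C$ is to supply a positive-definite inner product
$\langle\cdot|\cdot\rangle$ in which the Hamiltonian is symmetric. If
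$H\phi=E\phi$, then
\begin{equation}
E\langle\phi|\phi\rangle=\langle\phi|H\phi\rangle
=\langle H\phi|\phi\rangle=E^*\langle\phi|\phi\rangle.
\label{real}
\end{equation}
One complex eigenvalue therefore excludes every $\mathcal C$ defined on the
eigenvectors, whether bounded or not. From now on $(\cdot,\cdot)$ and $\dagger$
refer to the ordinary Fock product.

Consider finitely many oscillators coupled to a $d$-dimensional system:
\begin{equation}
H=h+\ii eV,\qquad h=\sum_j\omega_ja_j^\dagger a_j+M,\qquad
V=\sum_j\bigl(B_ja_j^\dagger+B_j^\dagger a_j\bigr).
\label{ham}
\end{equation}
Here $e$ is real, $\omega_j>0$, and $M=M^\dagger$ and $B_j$ are $d\times d$
matrices. Suppose there is a conserved momentum,
\begin{equation}
P=\sum_jk_ja_j^\dagger a_j+P_f,\qquad[P_f,M]=0,\qquad[P_f,B_j]=-k_jB_j,
\label{mom}
\end{equation}
with $P_f$ a Hermitian matrix and $k_j\le\omega_j$. Call the modes with
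$k_j=\omega_j$ \emph{collinear}. Let $S$ be the set of them, $s$ their number,
and $r$ the number of other modes. We assume that $B_j\ne0$ for some $j\in S$.
For classical amplitudes $z\in\mathbb C^s$ define
\begin{equation}
J(z)=\sum_{j\in S}\bigl(z_j^*B_j+z_jB_j^\dagger\bigr),\qquad
|z|^2=\sum_{j\in S}\omega_j|z_j|^2,\qquad
\lambda=\max_{|z|=1}\|J(z)\|>0.
\end{equation}

Since $V$ is bounded by a multiple of $(1+\sum a_j^\dagger a_j)^{1/2}$, the
operator $H$ is closed on the domain of $h$ and has compact resolvent. By a
\emph{level} we mean a joint eigenvalue $(E_n,p_n)$ of $H$ and $P$, repeated
according to algebraic multiplicity.

\begin{theorem}\label{t1}
For every $e\ne0$ there is a sequence of levels along which
\begin{equation}
\Real E\to\infty,\qquad\frac p{\Real E}\to1,\qquad
\frac{|\Imag E|}{\sqrt{\Real E}}\to|e|\lambda.
\end{equation}
No sequence with the first two properties has a larger upper limit for the
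last ratio.
\end{theorem}

The idea is to evaluate a partition function in a limit where the collinear
modes become classical, in the spirit of Ref.~\cite{hl}. At complex temperature
the result grows too rapidly to come from a real spectrum.

\begin{proof}
Orthonormalizing the Jordan chains of $H$ in each eigenspace of $P$ gives an
orthonormal system $u_n$ with $Pu_n=p_nu_n$ and $(u_n,Hu_n)=E_n$. Thus
$\Real E_n=(u_n,hu_n)$ and $\Imag E_n=e(u_n,Vu_n)$. Completeness will not be
needed. Put $c_0=1+\|M\|+\|P_f\|$ and
\begin{equation}
Y_n=\Real E_n+c_0,\qquad X_n=Y_n-p_n.
\end{equation}
Then $Y_n\ge1+\sum_j\omega_j\|a_ju_n\|^2$ and
$X_n\ge1+\sum_j(\omega_j-k_j)\|a_ju_n\|^2$. We shall determine for which
$\kappa\ge0$ there is a constant $C$ such that
\begin{equation}
|\Imag E_n|\le\kappa\sqrt{Y_n}+C\sqrt{X_n}\qquad\mbox{for all }n.
\label{bound}
\end{equation}

\emph{Step 1: (\ref{bound}) holds with $\kappa=|e|\lambda$.}
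In terms of normalized coherent states, the collinear part of $V$ is
$V_S=\pi^{-s}\int{\rm d}^{2s}z\,|z\rangle\langle z|\otimes J(z)$.
Since $\|J(z)\|\le\lambda|z|$, the Schwarz inequality gives
\begin{equation}
|(u_n,V_Su_n)|\le\lambda\Bigl(\sum_{j\in S}\omega_j\|a_j^\dagger u_n\|^2
\Bigr)^{1/2}\le\lambda\Bigl(Y_n+\sum_{j\in S}\omega_j\Bigr)^{1/2}.
\end{equation}
Each other mode contributes at most $2\|B_j\|\,\|a_ju_n\|$, which is bounded by
a multiple of $\sqrt{X_n}$. As $X_n\ge1$, the claim follows.

\emph{Step 2: the classical limit.}
Fix $\zeta=b+\ii t$ with $b>0$, and for small $\epsilon>0$ let
\begin{equation}
A=\zeta\epsilon(H-P)+\epsilon^2P=A_0+\ii e\zeta\epsilon V,\qquad
A_0=\sum_jx_ja_j^\dagger a_j+M_\epsilon.
\end{equation}
Here $x_j=\zeta\epsilon(\omega_j-k_j)+\epsilon^2k_j$ has positive real part,
and the matrix $M_\epsilon$ is $O(\epsilon)$. Expand $\ee^{-A}$ in a Dyson
series in $V$, ordered in a parameter $0<\tau<1$. At fixed $\epsilon$ we have
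$\|V\ee^{-\tau A_0}\|=O(\tau^{-1/2})$, while the trace norm of
$\ee^{-\tau A_0}$ is bounded by a power of $1/\tau$. In the $l$th term one of
the $l+1$ intervals has length at least $1/(l+1)$. That term therefore has
trace norm at most ${\rm const}^{\,l+1}/\Gamma(1+l/2)$, and the series
converges in trace norm. By Lidskii's theorem, that the trace of a trace-class
operator is the sum of its eigenvalues \cite{simon},
\begin{equation}
Z\equiv\Tr\ee^{-A}
=\sum_n\exp\bigl[-\zeta\epsilon(E_n-p_n)-\epsilon^2p_n\bigr].
\label{lid}
\end{equation}

Now divide the series by $Z_0=\prod_j(1-\ee^{-x_j})^{-1}$ and apply Wick's
theorem to the oscillators. Only even $l$ contribute. Including one factor of
$\epsilon$ from each vertex, the contractions at separation $\tau$ are
\begin{equation}
\frac{\epsilon^2\ee^{-\tau x_j}}{1-\ee^{-x_j}}\qquad\mbox{and}\qquad
\frac{\epsilon^2\ee^{\tau x_j}}{\ee^{x_j}-1}.
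\end{equation}
As $\epsilon\to0$, both tend uniformly in $\tau$ to $1/\omega_j$ if $j\in S$,
and to zero otherwise. The $l$th term is bounded by
${\rm const}^{\,l+1}(l-1)!!/l!$ uniformly in small $\epsilon$, so the limit may
be taken term by term. The limiting contractions are those of the Gaussian
probability measure proportional to $\ee^{-|z|^2}{\rm d}^{2s}z$. Writing
$\mathbb E$ for its average and $\tr$ for the matrix trace, we obtain
\begin{equation}
\frac Z{Z_0}\to G(\zeta)\equiv\mathbb E\,\tr\ee^{-\ii e\zeta J(z)},\qquad
\epsilon^{2s+r}Z_0\to\prod_{j\in S}\frac1{\omega_j}
\prod_{j\notin S}\frac1{\zeta(\omega_j-k_j)}.
\label{lim}
\end{equation}

The function $G$ is entire and even. Choose a unit vector $v\in\mathbb C^d$ for
which the real-linear form $z\mapsto(v,J(z)v)$ has norm $\lambda$. Jensen's
inequality then gives
\begin{equation}
G(\ii t)\ge\mathbb E\,\ee^{et(v,J(z)v)}=\ee^{e^2\lambda^2t^2/4}.
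\label{low}
\end{equation}

\emph{Step 3: (\ref{bound}) implies $\kappa\ge|e|\lambda$.}
For $0<\theta<1$, the bound (\ref{bound}) yields
\begin{equation}
\epsilon|t\Imag E_n|\le\theta\epsilon^2(X_n+p_n)+\frac{\kappa^2t^2}{4\theta}
+\frac b2\epsilon X_n+\frac{\epsilon C^2t^2}{2b}.
\end{equation}
For $\epsilon\le b/4$, the $n$th term of (\ref{lid}) therefore has modulus at
most
\begin{equation}
\ee^{\kappa^2t^2/4\theta+O(\epsilon)}\,\ee^{-(u_n,Tu_n)},\qquad
T=\frac b4\epsilon(h-P+c_0)+(1-\theta)\epsilon^2P,
\end{equation}
where $O(\epsilon)$ is independent of $n$. The operator $T$ is self-adjoint,
so Jensen's inequality gives $\sum_n\ee^{-(u_n,Tu_n)}\le\Tr\ee^{-T}$. This is
a trace over uncoupled oscillators, and
\begin{equation}
\epsilon^{2s+r}\Tr\ee^{-T}\to d\prod_{j\in S}\frac1{(1-\theta)\omega_j}
\prod_{j\notin S}\frac4{b(\omega_j-k_j)}.
\end{equation}
Comparing with (\ref{lim}), and using that $G$ is even, we find
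\begin{equation}
|G(\zeta)|\le\frac d{(1-\theta)^s}
\left(\frac{4|\zeta|}{|\Real\zeta|}\right)^r\ee^{\kappa^2|\zeta|^2/4\theta},
\qquad\Real\zeta\ne0.
\end{equation}
A standard multiplier removes the singularity on the imaginary axis. On the
circle $|\zeta|=\rho$ one has $|1+\zeta^2/\rho^2|=2|\Real\zeta|/\rho$. Apply the
maximum principle to $(1+\zeta^2/\rho^2)^rG(\zeta)$, and set $\zeta=\ii t$ and
$\rho=t+1$ with $t>0$. Since $1-t^2/\rho^2\ge1/\rho$,
\begin{equation}
G(\ii t)\le\frac{8^rd}{(1-\theta)^s}\,(t+1)^r\,\ee^{\kappa^2(t+1)^2/4\theta}.
\end{equation}
For large $t$ this is compatible with (\ref{low}) only if
$\kappa^2\ge\theta e^2\lambda^2$. Now let $\theta\to1$.

\emph{Step 4.} Let $C$ be the constant of Step 1. By Step 3, for each positive
integer $l$ there is a level with
\begin{equation}
(1-1/l)|e|\lambda\sqrt Y+(C+l)\sqrt X<|\Imag E|\le|e|\lambda\sqrt Y+C\sqrt X.
\end{equation}
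Hence $X/Y<e^2\lambda^2/l^4$, and $Y\to\infty$ because $X\ge1$. These levels
form the required sequence. The last assertion follows from Step 1.
\end{proof}

The operator $\mathcal P_I=(-1)^{\sum a_j^\dagger a_j}$ transforms $H$ into
$H^\dagger$, so the complex levels come in conjugate pairs. There are thus
solutions of the Schr\"odinger equation with arbitrarily large exponential
growth rates, and discarding finitely many states cannot restore unitarity.

\section{Electrodynamics}

Work in the Coulomb gauge, in a periodic box of side $L$. Keep the modes with
momenta of magnitude at most $\Lambda$, where $\Lambda\ge2\pi/L$, and omit the
constant mode of the photon field. The fields are realized in Fock space, as in
the perturbative treatments cited above. In terms of two-component spinors
$\chi$ and $\eta$,
\begin{align}
H&=H_0+m\int(\chi^\dagger\eta+\eta^\dagger\chi)+\ii eV+e^2U,\label{qed}\\
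H_0&=\sum|{\bf k}|\,a^\dagger a
-\ii\int(\chi^\dagger\boldsymbol\sigma\cdot\nabla\chi
-\eta^\dagger\boldsymbol\sigma\cdot\nabla\eta)+{\rm const},\\
V&=\int(\chi^\dagger\boldsymbol\sigma\cdot{\bf A}\chi
-\eta^\dagger\boldsymbol\sigma\cdot{\bf A}\eta).
\end{align}
The constant makes the lowest energy of $H_0$ zero. The Coulomb interaction and
any fermion counterterms are included in $U$. We need only that $U$ is a
Hermitian operator on the fermions that conserves charge and momentum. The
two theories are obtained as follows.

\begin{itemize}
\item In the axial theory (\ref{axial}), $\gamma^5$ is real and antisymmetric
\cite{bm99}. Projecting the Majorana field on an eigenspace of the Hermitian
matrix $\ii\gamma^5$ gives a single Weyl field, and $j_5^\mu$ is $\pm\ii e$
times its usual current. The sign is immaterial. So we have (\ref{qed}) with
$\eta$ absent and $m=0$.

\item In the vector theory (\ref{vector}), both $\chi$ and $\eta$ are present
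and $m$ is arbitrary.
\end{itemize}

In both cases the fermion Fock space is finite-dimensional, and $H$ has the
form (\ref{ham}). Take for $P$ the 3-component of the total momentum. The
collinear modes are then the photons moving along the positive 3-axis. The
matrix $B_j$ of such a photon is nonzero whenever two retained fermion momenta
differ by the photon momentum, and this happens for $k=2\pi/L$.
Theorem~\ref{t1} and (\ref{real}) now give the main conclusion:
\begin{quote}
\emph{For every $e\ne0$, every $L$ and $\Lambda\ge2\pi/L$, and in the vector
theory every $m$, the Hamiltonian (\ref{qed}) has infinitely many complex
eigenvalues, and no $\mathcal C$ operator exists.}
\end{quote}
The same argument covers antiperiodic fermions, provided some collinear photon
is coupled. It also covers counterterms that shift the photon frequencies while
keeping them positive: one discards the uncoupled modes and rescales $P$ so
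that $\max k_j/\omega_j=1$.

Because $\lambda$ depends on $\Lambda$, one may ask whether all the complex
levels are produced by the cutoff. They are not.

\begin{theorem}\label{t2}
Let the fermions be periodic, and let $m=\mu e$ with $\mu$ fixed ($\mu=0$ in
the axial theory). Let $k_1,\dots,k_N$, with $N\ge1$, be positive multiples of
$2\pi/L$ not exceeding $\Lambda$, and put $K=\sum k_i$. As $e\to0$, the
Hamiltonian (\ref{qed}) has neutral eigenstates of momentum $K$ along the
3-axis, with energies
\begin{equation}
E_\pm=K\pm\sqrt{m^2-e^2w}+o(e),\qquad w=\frac1{L^3}\sum_{i=1}^N\frac1{k_i}.
\label{split}
\end{equation}
\end{theorem}

\begin{proof}
Restrict $H$ to the neutral sector with this momentum; in a neutral state with
no other fermions, half of the zero modes are filled. Let $\Pi$ project on the
finite-dimensional eigenspace $H_0=K$. By first-order perturbation theory for
an isolated semisimple eigenvalue (Ref.~\cite{kato}, Theorem II-2.3 and
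Sec.~VII-1.3), the nearby eigenvalues of $H$ are $K+x+o(e)$. Here $x$ runs over
the eigenvalues of
\begin{equation}
R=\Pi\Bigl[m\int(\chi^\dagger\eta+\eta^\dagger\chi)+\ii eV\Bigr]\Pi.
\end{equation}

Energy can equal momentum only if every quantum moves along the positive
3-axis or has zero momentum. So the only fermion modes whose occupation can
vary are the zero modes, together with $\chi_\uparrow(p)$ and
$\eta_\downarrow(p)$ for $p$ on the axis. The mass term preserves spin and
momentum, so it survives in $R$ only between zero modes. A transverse photon
flips the spin, so each surviving term of $V$ contains $\chi_\downarrow(0)$ or
$\eta_\uparrow(0)$, or the adjoint.

The polarization $(1,\pm\ii,0)/\sqrt2$ contracted with $\boldsymbol\sigma$
is $\sqrt2$ times the spin raising or lowering matrix. With $a_k$ and
$\tilde a_k$ for the two helicities, and $g_k=(kL^3)^{-1/2}$, the surviving
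part of $V$ is therefore
\begin{multline}
\sum_{k>0}g_k\Bigl\{a_k\bigl[\chi_\uparrow^\dagger(k)\chi_\downarrow(0)
-\eta_\uparrow^\dagger(0)\eta_\downarrow(-k)\bigr]\\
+\tilde a_k\bigl[\chi_\downarrow^\dagger(0)\chi_\uparrow(-k)
-\eta_\downarrow^\dagger(k)\eta_\uparrow(0)\bigr]\Bigr\}+{\rm h.c.}
\end{multline}
In all the states used below there are no $\tilde a$ photons, the modes
$\chi_\uparrow(-k)$ are filled, and the modes $\eta_\downarrow(k)$ are empty.
The $\tilde a$ terms and their adjoints annihilate such states. Introduce
\begin{equation}
\begin{array}{lll}
c=\chi_\downarrow(0),&f=\eta_\downarrow(0),&b_k=\chi_\uparrow(k),\\[3pt]
c'=\eta_\uparrow^\dagger(0),&f'=-\chi_\uparrow^\dagger(0),&
b_k'=\eta_\downarrow^\dagger(-k),
\end{array}
\end{equation}
and let $D^\dagger=\sum_kg_ka_kb_k^\dagger$, with $D'$ defined in the same way
from $b_k'$. On these states
\begin{equation}
R=m(f^\dagger c+c^\dagger f)+\ii e(D^\dagger c+c^\dagger D)
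+(\mbox{the same with primes}).
\end{equation}
Let $\Phi$ contain positive-helicity photons of momenta $k_1,\dots,k_N$ and no
fermions or antifermions of nonzero momentum. Its zero modes are specified
below. In all cases $DD^\dagger\Phi=\sum_kg_k^2a_k^\dagger a_k\Phi=w\Phi$, and
likewise for $D'$.

In the axial theory only $c$ and $D$ occur. Take both zero modes empty in
$\Phi$. The states $c^\dagger\Phi$ and $D^\dagger\Phi$ are neutral, and
\begin{equation}
R\,c^\dagger\Phi=\ii e\,D^\dagger\Phi,\qquad
R\,D^\dagger\Phi=\ii ew\,c^\dagger\Phi.
\end{equation}
Hence $x=\pm\ii e\sqrt w$.

In the vector theory let $c$, $f$, $c'$, and $f'$ annihilate $\Phi$. Then
$\Phi$ is neutral, and so are the nonzero, mutually orthogonal states
\begin{align}
v_1&=(c^\dagger f'^\dagger-f^\dagger c'^\dagger)\Phi,\nonumber\\
v_2&=(D^\dagger f'^\dagger-f^\dagger D'^\dagger)\Phi,\\
v_3&=(D^\dagger c'^\dagger-c^\dagger D'^\dagger)\Phi.\nonumber
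\end{align}
When $R$ acts on them, the terms in $c^\dagger c'^\dagger$,
$f^\dagger f'^\dagger$, and $D^\dagger D'^\dagger$ cancel by antisymmetry,
leaving
\begin{equation}
Rv_1=\ii e\,v_2,\qquad Rv_2=\ii ew\,v_1+m\,v_3,\qquad Rv_3=m\,v_2.
\end{equation}
The characteristic polynomial on their span is $x(x^2-m^2+e^2w)$, which proves
(\ref{split}).
\end{proof}

The explicit terms in (\ref{split}) do not contain $\Lambda$. One photon in the
lowest mode gives (\ref{one}). For any $\mu$, $N$ photons in that mode give a
complex pair at small $e$ as soon as $N>2\pi(\mu L)^2$.

The formula has a simple meaning. The quantity $w$ is the mean of ${\bf A}^2$
in the photon state, less its vacuum value. In a plane wave an ordinary
electron acquires the squared mass $m^2+e^2w$ \cite{volkov,bk}. With an
imaginary charge the shift changes sign, and a sufficiently intense wave makes
the fermion tachyonic.

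We also see how the perturbative construction fails for periodic massless
fermions. Writing $\mathcal C=\ee^{eQ_1+\cdots}\mathcal P$, one must solve
$[Q_1,H_0]=2\ii V$ \cite{bcms}. The left side vanishes between degenerate
eigenstates of $H_0$, whereas $\Pi V\Pi\ne0$. Thus $Q_1$ does not exist in the
box, with or without a cutoff.

Finally, one might define $\mathcal C$ only on a span of eigenvectors with real
energy. An elementary argument separates it from charge conjugation there too.
Positivity of the metric means that $(\phi,\mathcal{PC}\phi)>0$. If
$\mathcal P$ includes space reflection and $\phi$ has a definite nonzero
momentum, then $\mathcal C\phi$ must have a component of the opposite momentum.
If instead $\mathcal P$ is the intrinsic parity $\mathcal P_I$ and $\phi$ has a
definite nonzero charge, then $\mathcal C\phi$ must have a component of the
same charge. Charge conjugation preserves momentum and reverses charge, so it
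fails either test.

\section{Discussion}

The conclusion of Ref.~\cite{m03} has been replaced by a stronger one: in
cutoff $\mathcal{PT}$-symmetric electrodynamics there is no $\mathcal C$
operator to interpret. The obstruction is not the anomaly, since the vector
theory shares it. Nor is it confined to electrodynamics, since Theorem~\ref{t1}
applies equally to cutoff Yukawa theories with an imaginary coupling.

The limits of these results should be kept in mind. Theorem~\ref{t1} holds at
all couplings, but uses the finite dimension of the fermion space, and the
levels it supplies may move with the cutoff. Theorem~\ref{t2} gives
cutoff-independent leading terms, but requires periodic fermions, $mL=O(e)$,
and a coupling small enough for the given cutoff. I have not proved a statement
about the renormalized theory in infinite volume, for which no nonperturbative
construction is available. What is proved is that it cannot be reached through
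a sequence of unitary theories of the form (\ref{qed}). It would be interesting
to establish the tachyonic instability at fixed mass, uniformly in the cutoff.

\end{document}
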